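\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bul}[1]{\medskip\noindent$\bullet$\quad{\bf #1}\quad}
\newcommand{\cir}[1]{\smallskip$\circ$\quad{\it #1}\quad}

\begin{document}
\title{\bf Sharp Local Well-posedness of the Fifth Order Kadomtsev-Petviashvili I Equation on the Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the real valued fifth order Kadomtsev-Petviashvili I equation on $\R\times\T$ is locally well-posed in $H^{s_1,s_2}$ for $s_1>-3/4$, $s_2\ge0$, and that norm inflation occurs in $H^{s_1,0}$ for $s_1<-3/4$. The best previous result, due to Kinoshita, Sanwal and Schippa, needs $s_1\ge0$. We also obtain global well-posedness for some negative indices.
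\end{abstract}

\section{Introduction}

Let $\T=\R/2\pi\Z$ and $\alpha\in\R$. Consider the initial value problem (IVP) for the real valued fifth order Kadomtsev-Petviashvili I (KP-I) equation on the cylinder:
\begin{equation}\label{kp}
\left\{\begin{array}{ll}
\partial_tu+\alpha\partial_x^3u+\partial_x^5u+\partial_x^{-1}\partial_y^2u+u\partial_xu=0,& (x,y)\in\R\times\T,\\
u(0,x,y)=\phi(x,y).
\end{array}\right.
\end{equation}
We write $k=(\xi,q)\in\R\times\Z$ for the frequency, $\br a=1+|a|$, and
$$
\|\phi\|_{H^{s_1,s_2}}=\big\|\br\xi^{s_1}\br q^{s_2}\hat\phi\big\|_{L^2(\R\times\Z)},\qquad H^\infty=\bigcap_{s_1,s_2}H^{s_1,s_2}.
$$
Kinoshita, Sanwal and Schippa \cite{KSS} took $\alpha=0$, replaced $\partial_x^5$ by $\partial_x|\partial_x|^\gamma$, and proved the following.

\medskip
\noindent{\bf Kinoshita-Sanwal-Schippa's Theorem}\ {\it {\rm(i)} If $\gamma\ge5$, the IVP on $\R\times\T$ is semilinear. It is locally well-posed in $H^{s,0}$ for $s>(1-\gamma)/4$ and ill-posed for $s<(1-\gamma)/4$.

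{\rm(ii)} If $11/4<\gamma<5$, it is locally well-posed in $H^{s,0}$ for $s\ge0$, and the flow map is not $C^2$ in any anisotropic Sobolev space.}
\medskip

The fifth order equation, $\gamma=4$, falls under (ii), where Picard iteration is impossible and the theory stops at $L^2$. This leaves the following question.

\medskip
\noindent{\bf Question}\ {\it Is the IVP \eqref{kp} well-posed below $L^2$, and what is the optimal index?}
\medskip

The equation is understood in Duhamel form, so no constraint at $\xi=0$ is needed. Local well-posedness in $H^{s_1,s_2}$ will mean that each ball of data has a time $T>0$ and solutions in $C([-T,T];H^{s_1,s_2})$ which depend continuously on the data, are unique in the class described in Section 4, and lie in $H^\infty$ when the data do. The problem is globally well-posed if these solutions continue for all times.

\begin{theorem}\label{main}
Let $\alpha\in\R$.

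{\rm(i)} The IVP \eqref{kp} is locally well-posed in $H^{s_1,s_2}$ for $s_1>-3/4$ and $s_2\ge0$.

{\rm(ii)} There is $s_*>0$ such that it is globally well-posed for $s_1>-s_*$ and $s_2\ge0$.

{\rm(iii)} If $s_1<-3/4$ and $0<t\le1$, there are solutions $u_n\in C(\R;H^\infty)$ with
$$
\|u_n(0)\|_{H^{s_1,0}}\to0,\qquad \|u_n(t)\|_{H^{s_1,0}}\to\infty .
$$
\end{theorem}

So the exponent $(1-\gamma)/4$ is still the threshold at $\gamma=4$, although the equation is quasilinear there. We do not decide the endpoint $s_1=-3/4$, and the number $s_*$ given by the proof is small. Three observations explain the result and its background.

\bul{Observation 1} The dispersive function, the slope and the velocity in the $x$ direction are
$$
\omega(k)=p(\xi)+\frac{q^2}{\xi},\qquad \theta=\frac q\xi,\qquad v=\partial_\xi\omega=p'(\xi)-\theta^2,\qquad\text{where } p(\xi)=\xi^5-\alpha\xi^3 .
$$
On the cylinder, waves can separate only in $x$, and $v$ vanishes at arbitrarily high frequencies. Near such a frequency, of size $N$, the envelope of a wave obeys roughly $i\partial_tA+N^3\partial_x^2A=NVA$, where $V(x)$ is the $y$-independent low frequency part of the solution. A potential of unit $L^2$ norm can trap the wave and shift its time frequency by $N^{1/3}$. Waves of zero speed were used by Koch and Tzvetkov \cite{KT} to disprove uniform continuity for KP-I on the plane. We show that on the cylinder this interaction is the only obstruction to iteration for $s_1>-3/4$.

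\bul{Observation 2} The proof of (ii) in \cite{KSS} uses the short-time method of Ionescu, Kenig and Tataru \cite{IKT}, with time intervals of length about $N^{-1/3}$ for all waves of frequency $N$. We put $V$ into the linear operator instead, and relax the Bourgain norm only for slow waves. The geometry of the resonant set then shows that slow waves cost little in the bilinear estimate.

Freezing the low frequency part of the data goes back to work on Benjamin-Ono type equations \cite{IK2,HIKK}, where it is followed by a change of gauge; here it is followed by a resolvent estimate. We also use the nonlinear Loomis-Whitney inequality of \cite{BCW,BHT}, which was adapted to the cylinder in \cite{KSS}. The discrete version that we need is proved below by the usual induction on scales.

\bul{Observation 3} On $\R^2$ the fifth order KP-I equation is semilinear. Saut and Tzvetkov \cite{ST1} solved it globally in the energy space. Li and Xiao \cite{LX} reached $L^2$ by alternating between changes of variables in the two frequency directions on the resonant set, a device that we also use in Section 3. Negative indices were obtained in \cite{GHF,LYZ,KSS}. With periodicity, global well-posedness in the energy space is due to Saut and Tzvetkov \cite{ST2} on $\T\times\R$, to Ionescu and Kenig \cite{IK1} on $\R\times\T$, and to Robert \cite{Ro} on $\T^2$.

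\medskip
Section 2 treats the linear equation with a potential. Section 3 proves the bilinear estimate, and Section 4 proves Theorem \ref{main}.

\section{Linear Estimates}

Let $\cL$ be the Fourier multiplier $i\omega$. Set $\tilde u(\tau,k)=\int e^{it\tau}\hat u(t,k)\,dt$ and $\sigma=\tau-\omega(k)$. We drop powers of $2\pi$, and $\|\cdot\|$ denotes an $L^2$ norm. With $\xi_0=1+|\alpha|$,
\begin{equation}\label{convex}
\operatorname{sgn}(\xi)\,\partial_\xi v=\operatorname{sgn}(\xi)\big(p''(\xi)+2q^2\xi^{-3}\big)\ge|\xi|^3\qquad\text{for }|\xi|\ge\xi_0 .
\end{equation}
If $g$ is a rational function of bounded degree, then
\begin{equation}\label{sub}
\big|\{|g-c|\le L,\ |g'|\ge A\}\big|\lesssim L/A,\qquad
\big|\{|g-c|\le L,\ |g''|\ge A\}\big|\lesssim (L/A)^{1/2}.
\end{equation}

Fix $-3/4<s\le-2/3$. The parameters $0<\epsilon\ll1$ and $(2+\epsilon)^{-1}\le b<1/2$ will be chosen in Section 3. Put
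$$
\Sigma=\{k:\ |\xi|\ge\xi_0,\ |v|\le|\xi|^{2+\epsilon}\},\qquad \mu=|\xi|^{1/3+\epsilon},
$$
and for $\lambda\ge1$ define
$$
m_\lambda(\tau,k)=\begin{cases}\br{\sigma/\lambda}^b,&k\notin\Sigma,\\ \min\{\br{\sigma/\lambda}^b,\br{\sigma/\mu}\},&k\in\Sigma,\end{cases}
\qquad m=m_1 .
$$
Let $\rho(k)=|\xi|^{-3/10}$ if $q=0$ and $|\xi|<1$, and $\rho(k)=1$ otherwise. A weight $h(k)=h_1(\xi)\br q^{s_2}$, $s_2\ge0$, is {\it admissible} if $h_1$ is even and nondecreasing in $|\xi|$, $h_1(0)=1$, and $|h_1'|\lesssim h_1/\br\xi$. In that case $h(k+k')\lesssim h(k)h(k')$. With $a=\br\xi^s\rho\,h$, our spaces are given by
$$
\|w\|_{\cH}=\|a\hat w\|,\qquad \|w\|_{X_\lambda}=\|a\,m_\lambda\tilde w\|,\qquad \|F\|_{Y_\lambda}=\|a\,m_\lambda^{-1}\tilde F\| .
$$
We have
\begin{equation}\label{mlam}
m_\lambda\le m\le\lambda^bm_\lambda,\qquad m_\lambda(\tau+\tau',k)\le\br{\tau'/\lambda}\,m_\lambda(\tau,k).
\end{equation}
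Hence, for a Schwartz function $\chi$, multiplication by $\chi(\lambda t)$ is bounded on $X_\lambda$ uniformly in $\lambda$.

Let $V=V(x)$ be real, with $\operatorname{supp}\hat V\subset[-1,1]$ and $\|V\|\le R$. Put $\cL_Vw=\cL w+\partial_x(Vw)$. Identify $\cH$ with $L^2(\R\times\Z)$ through $w\mapsto a\hat w$. Then $\cL_V=i\omega+K$, where $K$ preserves $q$ and has kernel
\begin{equation}\label{kernel}
i\xi\,\frac{a(\xi,q)}{a(\xi',q)}\hat V(\xi-\xi')=\frac i2(\xi+\xi')\hat V(\xi-\xi')+O\big(|\hat V(\xi-\xi')|\big).
\end{equation}
For each $q$ the first term on the right is skew-symmetric and has relative bound zero with respect to $\omega$. The second has operator norm $O(R)$, uniformly in $q$. By the Kato-Rellich theorem, $U(t)=e^{-t\cL_V}$ is a group on $\cH$ with $\|U(t)\|\le e^{CR|t|}$. Define
$$
\cG_0g=1_{t\ge0}\,e^{-\lambda t}U(t)g,\qquad \cG F(t)=\int_{-\infty}^te^{-\lambda(t-t')}U(t-t')F(t')\,dt' .
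$$

\begin{prop}\label{lin}
If $\lambda\ge\max\{1,CR^{1/\epsilon}\}$ with $C$ large, then
\begin{align}
\|\cG_0g\|_{X_\lambda}&\lesssim\lambda^{-1/2}\|g\|_{\cH},\label{hom}\\
\|\cG F\|_{X_\lambda}+\lambda^{-1/2}\|\cG F\|_{L^\infty_t\cH}&\lesssim\lambda^{-1}\|F\|_{Y_\lambda}.\label{inhom}
\end{align}
Moreover $\cG F\in C(\R;\cH)$, and if $F$ vanishes for $t<T$, so does $\cG F$.
\end{prop}

\begin{proof}
The potential does not depend on time, so we may fix $\tau$ and $q$ and study the equation $(\lambda-i\sigma+K)f=g$ in $L^2_\xi$. By \eqref{kernel},
\begin{equation}\label{energy}
\tfrac\lambda2\|f\|^2\le\operatorname{Re}(g,f)\le\|g/m_\lambda\|\,\|m_\lambda f\| .
\end{equation}
Let $E=\{m_\lambda>2\}$. On $E$ we have $|\sigma|>\lambda$, and also $|\sigma|>\mu$ if $k\in\Sigma$. Put $A=1_Em_\lambda/|\sigma|$ and $B=1/m_\lambda$. We claim that
\begin{equation}\label{AKB}
\|AKB\|_{L^2\to L^2}\lesssim R\lambda^{-\epsilon}.
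\end{equation}
Since $K$ moves $\xi$ by at most $1$, it is enough to work on an interval $J$ of length $3$, on which $\br\xi\sim N$. By Young's inequality, the norm of $AKB$ there is
\begin{equation}\label{young}
\lesssim NR\,\min\{\|A\|_{L^2}\|B\|_{L^\infty},\ \|A\|_{L^\infty}\|B\|_{L^2}\},
\end{equation}
and we may first restrict $A$ and $B$ to subsets of $J$. Always $A\lesssim1/\lambda$ and $B\le1$, which settles bounded $N$. So suppose $|\xi|\ge\xi_0$ on $J$.

On $J\setminus\Sigma$ we have $\lambda A\lesssim B=\br{\sigma/\lambda}^{-b}$ and $|\partial_\xi\sigma|\gtrsim N^{2+\epsilon}$. By \eqref{sub} and $2b<1$,
\begin{equation}\label{Bfast}
\|B\|_{L^2(J\setminus\Sigma)}\lesssim(\lambda N^{-2-\epsilon})^b\le\lambda^bN^{-1}.
\end{equation}
Thus the terms in which $A$ or $B$ is restricted to $J\setminus\Sigma$ contribute $O(R\lambda^{b-1})$.

On $J\cap\Sigma$ put $\nu=\max\{\lambda,N^{1/3+\epsilon}\}$. Then $A\lesssim1/\nu$ and $B\lesssim\br{\sigma/\nu}^{-b}$. By \eqref{convex}, \eqref{sub} and $2b>1/2$, we get $\|B\|_{L^2(J\cap\Sigma)}\lesssim(\nu/N^3)^{1/4}$. The contribution is $O(RN^{1/4}\nu^{-3/4})=O(R\nu^{-\epsilon})$. This proves \eqref{AKB}.

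Now $m_\lambda|f|\le2|f|+A|g-Kf|$. The norm $\|m_\lambda f\|$ is finite because $f$ lies in the domain of $\omega$. So \eqref{AKB} gives
\begin{equation}\label{ell}
\|m_\lambda f\|\le4\|f\|+2\|Ag\| .
\end{equation}
Since $Am_\lambda\lesssim1/\lambda$, the bounds \eqref{energy} and \eqref{ell} imply $\|m_\lambda f\|\lesssim\lambda^{-1}\|g/m_\lambda\|$. Integration in $\tau$ and summation in $q$ give the $X_\lambda$ part of \eqref{inhom} for $F\in L^2_t\cH$, a dense subspace of $Y_\lambda$.

For \eqref{hom}, apply \eqref{ell} with $g$ independent of $\tau$. Then use $\|\cG_0g\|_{L^2_t\cH}\lesssim\lambda^{-1/2}\|g\|_\cH$ and $\int A^2d\tau\lesssim1/\lambda$; the latter holds because $b<1/2$. The same argument applies to $\lambda+i\sigma+K^*$. It bounds $1_{t\le t_0}e^{-\lambda(t_0-t)}U(t_0-t)^*g$ in $X_\lambda$ by $C\lambda^{-1/2}\|g\|_\cH$. Pairing this function with $F$ gives the $L^\infty_t\cH$ bound. Continuity follows by density. So does the last assertion, since $F$ can be approximated by mollifying in time and cutting off in frequency.
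\end{proof}

\begin{prop}\label{cont}
For fixed $\lambda$, $g$ and $F$, the functions $\cG_0g$ and $\cG F$ depend continuously on $V\in L^2$, with values in $X_\lambda\cap L^\infty_t\cH$, as long as the hypothesis of Proposition \ref{lin} holds.
\end{prop}

\begin{proof}
By the uniform bounds and density we may consider a single $q$. The corresponding section of $\Sigma$ is bounded. So the argument for \eqref{young} and \eqref{Bfast} gives $\|BKB\|\le C_{q,\lambda}\|V\|$. That is, $w\mapsto\partial_x(Vw)$ maps this mode of $X_\lambda$ to $Y_\lambda$ with norm at most $C_{q,\lambda}\|V\|$. If $W_V$ is either of the two functions, then $W_V-W_{V'}=\cG\,\partial_x((V'-V)W_{V'})$, where $\cG$ is built with $V$. Now apply \eqref{inhom}.
\end{proof}

\section{Bilinear Estimates}

\begin{theorem}\label{bil}
Given $-3/4<s\le-2/3$, the parameters $\epsilon$ and $b$ can be chosen so that, for every admissible $h$,
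\begin{equation}\label{bilin}
\|\partial_x(w_1w_2)\|_{Y_1}\lesssim\|w_1\|_{X_1}\|w_2\|_{X_1}.
\end{equation}
The estimate also holds with $|\tilde w_1|*|\tilde w_2|$ in place of $\widetilde{w_1w_2}$.
\end{theorem}

The product is thus defined as the limit of products of frequency truncations. In particular it is local in time. For functions $f_j\ge0$ of $z=(\tau,k)$, let
$$
\cI=\int_{z_1+z_2+z_3=0}f_1(z_1)f_2(z_2)f_3(z_3).
$$
Suppose that $N_j\le|\xi|<2N_j$ on the support of $f_j$, where $N_j\in2^\Z$ and $N=N_1\ge N_2\ge N_3=M$. We may assume $N_2\sim N$. Theorem \ref{bil} follows from the next estimate.

\begin{prop}\label{dy}
Given $\delta>0$, one can choose $\epsilon$, $b$ and $0<\vartheta\le\delta$ such that $\cI$ is bounded by a constant times $M^\vartheta\br N^\delta\|mf_1\|\|mf_2\|$ times
\begin{equation}\label{dyb}
\begin{cases}
N^{-3/2}M^{-1/3}\|mf_3\|,&M\ge1,\\[2pt]
\min\big\{\br N^{-16/15}\|\rho\,mf_3\|,\ \br N^{-3/2}M^{-1}\|\rho^{-1}mf_3\|\big\},&M<1.
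\end{cases}
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{bil}]
By submultiplicativity we may take $h=1$. We argue by duality and decompose dyadically.

If the lowest frequency belongs to $w_1$ or $w_2$, the derivative and the weights $a$ produce a multiplier $\lesssim\br N\br M^{3/4}\rho(k_3)^{-1}$. Combined with \eqref{dyb}, this gives $N^{-1/2}M^{5/12}\le N^{-1/12}$ for $M\ge1$, and $\br N^{-1/15}$ for $M<1$.

If it belongs to the product, the multiplier is $\lesssim M\br M^s\rho(k_3)\br N^{-2s}$. Since $s\le-2/3$, this gives $\br N^{-2s-3/2}$ in both ranges of $M$.

Put $c=\min\{1/15,2s+3/2\}>0$ and $\delta=c/4$. Then $\sum_{M\le N}M^\vartheta\br N^{\delta-c}$, summed over both $M$ and $N$, is finite.
\end{proof}

We next describe the resonant set. Let $k_1+k_2+k_3=0$. Since $\sum\xi_j=\sum\xi_j\theta_j=0$, there is $\beta\in\R$ with
$$
\theta_1-\theta_2=\beta\xi_3,\qquad\theta_2-\theta_3=\beta\xi_1,\qquad\theta_3-\theta_1=\beta\xi_2 .
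$$
Then $\sum\xi_j\theta_j^2=-\beta^2\xi_1\xi_2\xi_3$. With $\Gamma=\frac52\sum\xi_j^2-3\alpha$ we obtain
\begin{align}
\Omega:=\sum\omega(k_j)&=\xi_1\xi_2\xi_3(\Gamma-\beta^2),\label{res}\\
\sum\xi_jv_j&=\xi_1\xi_2\xi_3(5\Gamma+6\alpha+\beta^2).\label{trans}
\end{align}
Let $N$ be large, so that $\Gamma\sim N^2$. By \eqref{trans},
\begin{equation}\label{vdiff}
\Big|\sum\xi_jv_j\Big|\gtrsim N^4M,\qquad\text{hence}\qquad\max_{i,j}|v_i-v_j|\gtrsim N^3M .
\end{equation}
By \eqref{res}, $(\theta_3-\theta_1)^2=p'(\xi_1)+O(N^3M+|\Omega|/M)$, and therefore
\begin{equation}\label{v13}
v_1-v_3=2\theta_3(\theta_3-\theta_1)+O(N^3M+|\Omega|/M).
\end{equation}
Below, $c_0,c_1$ are small and $C_1$ is large. They are fixed before $N$ is taken large. If $|\Omega|\le6c_0N^4M$, then $\beta^2=(1+O(c_0))\Gamma$, so $|\beta|\sim N$.

\begin{prop}\label{geo}
Let $c_1N^{-1/2}\le M\le c_0N$, $|\Omega|\le6c_0N^4M$ and $k_1\in\Sigma$. Then $k_2\notin\Sigma$. If also $|\Omega|\le6N^3M^2$, then $|v_2-v_3|\gtrsim N^3M$. The same holds with the indices $1$ and $2$ exchanged.
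\end{prop}

\begin{proof}
Up to relative errors $O(c_0)$ we have $|\beta|=\sqrt5|\xi_1|$ and $|\theta_1+\theta_2|=2\sqrt5\,\xi_1^2$. With the same accuracy,
$$
|\theta_1^2-\theta_2^2|=10|\xi_1^3\xi_3|,\qquad|p'(\xi_1)-p'(\xi_2)|=20|\xi_1^3\xi_3| .
$$
So $|v_1-v_2|\sim N^3M\gg N^{2+\epsilon}$. Hence $|v_2|\sim N^3M$ and $k_2\notin\Sigma$.

Under the additional hypothesis, \eqref{v13} gives $\theta_3(\theta_3-2\theta_1)=O(N^3M)$. If $|\theta_3|\le|\theta_1|$, then $|\theta_3|\lesssim NM$ and $|v_3|\lesssim N^2M^2\le c_0N^3M$. Otherwise $|v_3|\gtrsim N^4$. In both cases $|v_2-v_3|\gtrsim N^3M$.
\end{proof}

The discrete Loomis-Whitney inequality is as follows.

\begin{prop}\label{LW}
For $j=1,2,3$, let $\Phi_j$ have first and second derivatives $O(1)$ on a convex set $D_j\subset\R^3$. Let $d\le1/2$ be dyadic. Suppose that $\mathcal T\subset D_1\times D_2\times D_3$ has diameter $O(1)$ and that, with constants $e_j$, all points of $\mathcal T$ satisfy
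$$
Z_1+Z_2+Z_3=0,\qquad|\Phi_j(Z_j)-e_j|\lesssim d,\qquad\big|\det(\nabla\Phi_j(Z_j))_{j}\big|\gtrsim1 .
$$
Then, for $a_j\ge0$,
$$
\sum a_1(Q_1)a_2(Q_2)a_3(Q_3)\lesssim|\log d|^C\prod\|a_j\|_{\ell^2},
$$
where the sum is over dyadic cubes of side $d$ such that $Q_1\times Q_2\times Q_3$ meets $\mathcal T$.
\end{prop}

\begin{proof}
Let $\kappa(n)$ be the best constant for cubes of side $r=2^{-n}\ge d$. Clearly $\kappa(1)\lesssim1$. Fix a triple of cubes of side $2^{-\lceil n/2\rceil}$ which contains a point $Z^0\in\mathcal T$. Let $P$ be the matrix with rows $\nabla\Phi_j(Z_j^0)$. Both $P$ and $P^{-1}$ are bounded.

For $Z\in\mathcal T$ in this triple of cubes, the vectors $r^{-1}P(Z_j-Z_j^0)$ sum to zero. By Taylor's formula, the $j$th coordinate of the $j$th vector is $O(1)$. So, up to bounded errors, the vectors equal $(0,n_2,-n_3)$, $(-n_1,0,n_3)$, $(n_1,-n_2,0)$, with integers $n_i$. The elementary inequality
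$$
\sum_{n_1,n_2,n_3}b_1(n_2,n_3)b_2(n_1,n_3)b_3(n_1,n_2)\le\prod\|b_j\|_{\ell^2}
$$
now bounds the sum over the cubes of side $r$ inside our triple by a constant times the product of the local $\ell^2$ norms. Hence $\kappa(n)\le C\kappa(\lceil n/2\rceil)$, and we iterate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dy}]
Decompose each $f_j$ into pieces on which $L_j\le\br\sigma<2L_j$, with $L_j$ dyadic. Split each piece into a {\it slow} part, where $k\in\Sigma$ and $\br\sigma\le\mu^2$, and the remaining {\it regular} part. Put
$$
\Lambda_j=L_j\ \text{ (regular)},\qquad\Lambda_j=\br{L_j/N_j^{1/3+\epsilon}}\ \text{ (slow)},\qquad\Lambda=\Lambda_1\Lambda_2\Lambda_3 .
$$
Then $m\gtrsim\Lambda_j^b$ on each piece. Cut the ranges of the $\xi_j$ into intervals of length $M$. Only two intervals occur for $\xi_3$, and each interval for $\xi_1$ interacts with $O(1)$ intervals for $\xi_2$. By the Cauchy-Schwarz inequality we may assume that each $\xi_j$ lies in one interval. Normalize $\|f_j\|=1$ and let $L=\max L_j$. On the support of the integrand, $|\Omega|=|\sum\sigma_j|\le6L$.

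Let $\{i,j,l\}=\{1,2,3\}$. Fix $z_l$ and apply the Cauchy-Schwarz inequality in $z_i$. The part of $\cI$ coming from any set $\mathcal S$ of frequency triples then satisfies
\begin{equation}\label{CS}
\cI_{\mathcal S}^2\lesssim\min\{L_i,L_j\}\ \sup_{k_l,c}\big|\{k_i:\ (k_1,k_2,k_3)\in\mathcal S,\ |\Omega-c|\le4\max\{L_i,L_j\}\}\big| .
\end{equation}
For fixed $k_l$ we have $\partial_{\xi_i}\Omega=v_i-v_j$, $\ \partial_{q_i}\Omega=\pm2\beta\xi_l$, and
\begin{equation}\label{parab}
\Omega=g(\xi_i)-\frac{\xi_l}{\xi_i\xi_j}(q_i-\xi_i\theta_l)^2,\qquad g(\xi_i)=p(\xi_i)+p(-\xi_l-\xi_i)+p(\xi_l).
\end{equation}
Counting the integers $q_i$ for fixed $\xi_i$ gives
\begin{equation}\label{CS2}
\cI^2\lesssim M\min\{L_i,L_j\}\Big(1+\big(\max\{L_i,L_j\}N_iN_j/N_l\big)^{1/2}\Big).
\end{equation}
With $L_l=L$ this yields the crude estimate
\begin{equation}\label{crude}
\cI^2\lesssim\br NM^{1/2}(L_1L_2L_3)^{1/2}\lesssim\br N^2M^{1/2}\Lambda^{1/2},
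\end{equation}
which proves the proposition for bounded $N$.

From now on $N$ is large, and $A\lessapprox B$ means $A\lesssim N^{C\epsilon}B$. Always $L_j\lessapprox\br{N_j}^{1/3}\Lambda_j$. A piece is regular if $L_j\gtrsim N$ or $N_j<1$. We will prove $\cI^2\lessapprox\mathcal C\Lambda$, where
\begin{equation}\label{goal}
\mathcal C=\begin{cases}
N^{-3}M^{-1}\br M^{1/3}+N^{-10/3}M^{-2},&M\ge c_1N^{-1/2},\\
N^{-13/6},&M<c_1N^{-1/2},\ q_3\ne0,\\
\min\{M,N^{-8/3}M^{-1}\},&M<1,\ q_3=0,\\
N^{-3}M^{-1},&N^{-9/10}\le M<1,\ q_3=0.
\end{cases}
\end{equation}

Let us first see why this suffices. For $M\ge1$ it gives $\mathcal C\lesssim N^{-3}M^{-2/3}$. For $M<1$ it gives
$$
\mathcal C\lesssim\min\{\rho^2N^{-32/15},\ \rho^{-2}N^{-3}M^{-2}\},\qquad\rho=\rho(k_3).
$$
When $q_3\ne0$ this follows from the first two lines. When $q_3=0$ we have $\rho^2\sim M^{-3/5}$. The first bound then follows from $\mathcal C\le M^{1/5}(N^{-8/3}M^{-1})^{4/5}$. The second follows from the last line, or from $M^{2/5}\le N^{-1/3}$ if $M<N^{-9/10}$.

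These are the squares of the constants in \eqref{dyb}, and each is $\gtrsim N^{-4}$. Take the geometric mean with \eqref{crude}, with weights $1-4\vartheta$ and $4\vartheta$. This bounds $\cI$ by the constant in \eqref{dyb} times $N^{C(\epsilon+\vartheta)}M^\vartheta\Lambda^{1/2-\vartheta}$. Choose $\epsilon$ and $\vartheta$ small, and then $b<1/2$ with $b>1/2-\vartheta$ and $(2+\epsilon)b\ge1$. The sums over the $L_j$ then cost only a power of $\log N$.

It remains to prove \eqref{goal}.

\bul{Situation 1 -- $M\ge c_1N^{-1/2}$.} Here $NM\gtrsim N^{1/2}$, so
\begin{equation}\label{free}
\br{L_j/(NM)}\lesssim\Lambda_j
\end{equation}
for slow and regular pieces alike.

\cir{High modulation: $L>c_0N^4M$.} Take $L_l=L$, so that $\Lambda_l\gtrsim N^4M$, and write $L'=\max\{L_i,L_j\}$. By \eqref{parab}, for fixed $\xi_i$ the number of $q_i$ in \eqref{CS} is
$$
\lesssim1+L'\,(N^2/N_l)^{1/2}\big(L'+|g(\xi_i)-c|\big)^{-1/2}.
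$$
Moreover $|g''|=|\xi_l|\,|20(\xi_i^2-\xi_i\xi_j+\xi_j^2)-6\alpha|\gtrsim N^2N_l$. By \eqref{sub}, the integral of $(L'+|g-c|)^{-1/2}$ over our interval is $\lesssim(N^2N_l)^{-1/2}\log N$. Therefore
$$
\cI^2\lessapprox M\min\{L_i,L_j\}+\frac{L_iL_j}M\lessapprox\Big(MN^{1/3}+\frac{N^{2/3}}M\Big)\Lambda_i\Lambda_j\lesssim\big(N^{-11/3}+N^{-10/3}M^{-2}\big)\Lambda .
$$
This is enough, since $N^{-11/3}\lesssim N^{-3}M^{-1}\br M^{1/3}$.

\cir{Intermediate modulation: $N^3M^2<L\le c_0N^4M$.} Then $M<c_0N$ and $|\beta|\sim N$. Take $L_l=L\gtrsim N^2$, so that $f_l$ is regular. Since $|\partial_{q_i}\Omega|\gtrsim NM$, \eqref{CS} gives
$$
\cI^2\lesssim M\min\{L_i,L_j\}\br{\max\{L_i,L_j\}/(NM)}\lesssim ML_i\br{L_j/(NM)}
$$
for either labelling of $i$ and $j$. If $l\ne3$, take $i=3$. If $l=3$, Proposition \ref{geo} shows that $\cI=0$ or one of $f_1,f_2$ is regular, and we take $f_i$ regular. In both cases $L_i\lessapprox\br M^{1/3}\Lambda_i$. By \eqref{free} and $\Lambda_l>N^3M^2$, we get $\cI^2\lessapprox N^{-3}M^{-1}\br M^{1/3}\Lambda$.

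\cir{Low modulation: $L\le\min\{N^3M^2,c_0N^4M\}$.} Again $|\beta|\sim N$. Call a pair $\{i,j\}$ {\it good} at a frequency triple if
\begin{equation}\label{good}
|v_i-v_j|\gtrsim N^3M\br{\theta_3/N^2}\qquad\text{and}\qquad L_iL_j\lessapprox\br M^{1/3}\Lambda_i\Lambda_j .
\end{equation}
Every triple in the support has a good pair:

\smallskip
$\diamond$ If $|\theta_3|\ge C_1N^2$, then $|\theta_1|\gg N^2$, so $f_1$ is regular. By \eqref{v13}, $|v_1-v_3|\sim N^2|\theta_3|$. Take $\{1,3\}$.

$\diamond$ If $|\theta_3|<C_1N^2$ and $M>c_0N$, take the pair given by \eqref{vdiff}. Its velocities differ by $\gtrsim N^4$, so at most one of its pieces is slow.

$\diamond$ If $|\theta_3|<C_1N^2$, $M\le c_0N$, and $f_1,f_2$ are regular, take the pair given by \eqref{vdiff}.

$\diamond$ If $|\theta_3|<C_1N^2$, $M\le c_0N$, and $f_1$ is slow, take $\{2,3\}$, by Proposition \ref{geo}. If $f_2$ is slow, take $\{1,3\}$.
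\smallskip

We restrict the integral to the triples at which a fixed pair $\{i,j\}$ is good and $\beta$ has a fixed sign. By \eqref{res}, $\beta=\pm\sqrt\Gamma+O(M)$, so $\beta$ stays within $O(M)$ of a constant. Hence $\theta_1-\theta_3$ and $\theta_2-\theta_3$ stay within $O(NM)$ of constants. By almost orthogonality we may assume that each slope lies in an interval of length $NM$. We also cut the range of each $\sigma_n$, $n=1,2,3$, into intervals of length $L_n'=\min\{L_n,NM\}$. This costs a factor $\prod_n\br{L_n/(NM)}$ in $\cI^2$.

Pick $\theta_0$ in the interval for $\theta_3$, and set $\eta=q-\theta_0\xi$, $\tau'=\tau-2\theta_0\eta-\theta_0^2\xi$. Then $\sigma=\tau'-\omega(\xi,\eta)$, where $\omega(\xi,\eta)=p(\xi)+\eta^2/\xi$. The point $(\xi_n,\eta_n)$ lies in a trapezoid $B_n$. On $B_3$ we have $|\eta/\xi|\lesssim NM$. On $B_1\cup B_2$ we have $|\eta/\xi|\lesssim N^2$, while $\eta/\xi$ varies by $O(NM)$ and $|\xi|$ varies by $O(M)$. So there are constants $g_1=O(N^4)$ and $g_2=O(N^2)$ such that, on $B_1\cup B_2$,
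$$
\omega_\xi-g_1=O(N^3M),\quad\omega_\eta-g_2=O(NM),\quad(\omega_{\xi\xi},\omega_{\xi\eta},\omega_{\eta\eta})=\big(O(N^3),O(N),O(N^{-1})\big).
$$
On $B_3$ we have $\omega_\xi=O(N^4)$, $\omega_\eta=O(N^2)$, and the second derivatives are $O(N^3)$, $O(N)$, $O(M^{-1})$. Introduce the linear coordinates and the functions
$$
Z=\Big(\frac\xi M,\ \frac\eta{N^2M},\ \frac{\tau'-g_1\xi-g_2\eta}{N^3M^2}\Big),\qquad\Phi_1=\Phi_2=\frac\sigma{N^3M^2},\qquad\Phi_3=\frac\sigma{N^4M}.
$$
By the preceding bounds, $\Phi_n$ has first and second $Z$-derivatives $O(1)$ over $B_n$, and the set $\mathcal T$ of interacting triples has diameter $O(1)$. In the original variables, the determinant of the three gradients of $\sigma$ has modulus
$$
\big|\det(v_n,2\theta_n,1)_n\big|=2\Big|\beta\sum\xi_nv_n\Big|\gtrsim N^5M,
$$
by \eqref{vdiff}. Our normalization multiplies it by $N^5M^4/(N^{10}M^5)$. Hence Proposition \ref{LW} applies with $d=(N^2M)^{-1}$.

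In a cube of side $d$, the variables $\xi$ and $\eta$ range over intervals of lengths $N^{-2}$ and $1$. So $q$ takes $O(\br{\theta_0/N^2})$ values there, and $\br{\theta_0/N^2}\sim\br{\theta_3/N^2}$. Now use \eqref{CS} with $L_n'$ in place of $L_n$, together with \eqref{sub} and \eqref{good}. A triple of cubes contributes at most $C(L_i'L_j'/N^3M)^{1/2}$ times the product of the local $L^2$ norms. We sum by Proposition \ref{LW} and restore the factor lost above. By \eqref{free} and \eqref{good},
$$
\cI^2\lessapprox\frac{L_iL_j}{N^3M}\br{L_l/(NM)}\lessapprox N^{-3}M^{-1}\br M^{1/3}\Lambda .
$$

\bul{Situation 2 -- $M<c_1N^{-1/2}$ and $q_3\ne0$.} The piece $f_3$ is regular. By symmetry let $L_1\le L_2$. We use \eqref{CS} and \eqref{CS2} with $l=2$. Note that
\begin{equation}\label{enough}
(N^{-4}+MN^{-2})L_1L_3\lessapprox N^{-13/6}\Lambda .
\end{equation}

\cir{High modulation: $L>c_0N^4M$.} If $L=L_2$, then \eqref{CS2} gives
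$$
\cI^2\lesssim ML_1L_3\lesssim N^{-4}L_1L_2L_3\lessapprox N^{-10/3}\Lambda .
$$
If $L=L_3$, it gives $\cI^2\lesssim L_1(M+M^{3/2}L_3^{1/2})\lesssim(N^{-4}+MN^{-2})L_1L_3$, and \eqref{enough} applies.

\cir{Low modulation: $L\le c_0N^4M$.} Now $|\theta_3-\theta_1|\sim|\theta_3-\theta_2|\sim N^2$.

The set where $1\le|q_3|\le C_1L/N^2$ is empty unless $L\gtrsim N^2$. By \eqref{CS}, it contributes $\lesssim MN^{-2}L\min\{L_1,L_3\}$ to $\cI^2$. If $L=L_2$, then $f_2$ is regular and this is at most $MN^{-2}\Lambda$. If $L=L_3$, use \eqref{enough}.

On the set where $|q_3|>C_1L/N^2$, we have $N^3M\le c_1^2N^2|q_3|/M$. So \eqref{v13} gives $|v_1-v_3|\gtrsim N^2|q_3|/M$. For fixed $k_2$, either $|q_3|\lesssim N^2$ or $|q_3|\sim M|\theta_2|$. In both cases $\sum|q_3|^{-1}\lesssim\log N$. Hence \eqref{CS} and \eqref{sub} bound this contribution by $CMN^{-2}L_1L_3\log N$, and \eqref{enough} applies again.

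\bul{Situation 3 -- $M<1$ and $q_3=0$.} Here $q_2=-q_1$, so there is no sum over $q$ in \eqref{CS} when $l\ne3$. This gives at once $\cI^2\lesssim ML_3\le M\Lambda$.

The function $v$ is even in $\xi$ and in $q$. So \eqref{convex} gives $|v_1-v_2|\gtrsim N^3M$. By symmetry we may restrict to $|v_1|\gtrsim N^3M$. Since $v_3=O(M^2)$, \eqref{CS} with $l=2$ yields
$$
\cI^2\lesssim\frac{L_1L_3}{N^3M}\lessapprox N^{-8/3}M^{-1}\Lambda .
$$
If $M\ge N^{-9/10}$, then $k_1\notin\Sigma$, so $L_1=\Lambda_1$ and the factor $N^{1/3}$ is not lost. This completes the proof of \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The equation is invariant under $(t,x)\mapsto(-t,-x)$, so we consider $t\ge0$.

\bul{Local well-posedness.} Choose $-3/4<s\le\min\{s_1,-2/3\}$ and $h=\br\xi^{s_1-s}\br q^{s_2}$. Let $\|\br\xi^sh\hat\phi\|\le R$ with $R\ge1$. Let $V$ be the part of $\phi$ with $q=0$ and $|\xi|\le1$. Then $w=u-V$ should solve
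$$
\partial_tw+\cL_Vw=-S-\tfrac12\partial_x(w^2),\qquad w(0)=w_0=\phi-V,\qquad S=\cL V+V\partial_xV .
$$
We have $\|w_0\|_\cH\le R$, because $\rho=1$ on the support of $\hat w_0$. Also $\|S\|_\cH\lesssim R^2$.

Fix $\chi\in C_c^\infty(\R)$ with $\chi(t)=e^t$ on $[0,1]$. On the subspace of real functions in $X_\lambda$ that vanish for $t<0$, consider
\begin{equation}\label{fix}
W=W_0-\tfrac12\cG\,\partial_x\big(\chi(\lambda t)W^2\big),\qquad W_0=\cG_0w_0-\cG\big(1_{t\ge0}e^{-\lambda t}S\big).
\end{equation}
Proposition \ref{lin}, Theorem \ref{bil} and \eqref{mlam} give
$$
\|W_0\|_{X_\lambda}\lesssim\lambda^{-1/2}R,\qquad\big\|\cG\,\partial_x(\chi(\lambda t)W_1W_2)\big\|_{X_\lambda}\lesssim\lambda^{3b-1}\|W_1\|_{X_\lambda}\|W_2\|_{X_\lambda}.
$$
As $b<1/2$, the right side of \eqref{fix} is a contraction on a ball of radius $C\lambda^{-1/2}R$ once
\begin{equation}\label{lambda}
\lambda=CR^{A_0},\qquad A_0=A_0(\epsilon,b).
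\end{equation}
By Proposition \ref{lin}, the fixed point lies in $C([0,\infty);\cH)$. Then $u=V+e^{\lambda t}W$ solves \eqref{kp} on $[0,T]$, $T=1/\lambda$. The contraction is uniform in the data. By Proposition \ref{cont}, the right side of \eqref{fix} is continuous in $\phi$ for fixed $W$. Hence $u\in C([0,T];H^{s_1,s_2})$ depends continuously on $\phi$.

{\it Uniqueness.} The class consists of those $u\in C([0,T];H^{s_1,s_2})$ for which $u-V$ agrees on $[0,T]$ with an element of $X_1$ that vanishes for $t<0$. The solution above belongs to it, with extension $\chi(\lambda t)W$. Let $w_1,w_2$ be such extensions for two solutions with the same data. Take a new $\lambda$, and put
$$
D=e^{-\lambda t}(w_1-w_2)\in X_\lambda,\qquad\mathcal AD=-\tfrac12\cG\,\partial_x((w_1+w_2)D).
$$
The equation shows that $D-\mathcal AD$ vanishes for $t<T$. The operator $\mathcal A$ preserves this property. Its norm on $X_\lambda$ is $\lesssim\lambda^{2b-1}\|w_1+w_2\|_{X_1}$, which is small for large $\lambda$. So $D=\sum_n\mathcal A^n(D-\mathcal AD)$ vanishes for $t<T$.

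{\it Persistence of regularity.} Let $(h',h)$ be either $(1,h_1)$ or $(h_1,h_1\br q^{s_2})$. We indicate the weight by a superscript. Let $\mathcal B(w_1,w_2)$ be the part of the product in which $w_1$ carries the larger $|\xi|$ in the first case, and the larger $|q|$ in the second, with ties counted half. Then $w^2=2\mathcal B(w,w)$, and Theorem \ref{bil} gives
$$
\|\partial_x\mathcal B(w_1,w_2)\|_{Y_1^h}\lesssim\|w_1\|_{X_1^h}\|w_2\|_{X_1^{h'}}.
$$
Let $w\in X_1^{h'}$ be the extension of a solution on $[0,T]$, and suppose $w_0\in\cH^h$. For large $\lambda$, a Neumann series solves the linear equation $D=W_0-\cG\,\partial_x\mathcal B(D,w)$ in $X_\lambda^h$. The uniqueness argument in $X^{h'}_\lambda$ shows that $D=e^{-\lambda t}w$ for $t<T$. Thus $w\in C([0,T];\cH^h)$, with bounds that are uniform on bounded sets of data.

In particular, data in $H^\infty$ give solutions in $C([0,T];H^\infty)$. By the usual $L^2$ energy estimate, such solutions are unique and conserve the $L^2$ norm. All our solutions are limits of these, so solutions constructed from different initial times agree where both are defined. A solution therefore continues in $H^{s_1,s_2}$ as long as its $H^{s,0}$ norm stays bounded. This proves (i).

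\bul{Global well-posedness.} For $s_1\ge0$ this follows from conservation of the $L^2$ norm. For $-1/30\le s_1<0$ we use the $I$-method \cite{CKSTT}. It suffices to bound the $H^{s_1,0}$ norm of smooth solutions on any interval $[0,T_0]$ in terms of the same norm of the data.

Take $s=-2/3$. For large $N_0$, let $I$ be the multiplier $\iota(\xi)=\min\{1,(N_0/\br\xi)^{|s_1|}\}$. The weight $h=\iota\br\xi^{2/3}$ is admissible uniformly in $N_0$ and $s_1$. Suppose $\|Iu(0)\|\le R$, and take $\lambda$ as in \eqref{lambda}. On $[0,1/\lambda]$ the function $Iu$ agrees with $z=\psi(t)V+\chi(\lambda t)IW$, where $\psi\in C_c^\infty$ equals $1$ on $[0,1]$. By \eqref{mlam}, $\|m\tilde z\|\lesssim R$.

The increment $\|Iu(t)\|^2-\|Iu(0)\|^2$ is the integral over $[0,t]$ of a trilinear form in $z$. Its symbol is a constant times
$$
\frac{\xi_1\iota(\xi_1)^2+\xi_2\iota(\xi_2)^2+\xi_3\iota(\xi_3)^2}{\iota(\xi_1)\iota(\xi_2)\iota(\xi_3)} .
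$$
This vanishes unless $N\gtrsim N_0$. It is $O(MN^{1/10})$, because $\xi\iota(\xi)^2$ is odd and Lipschitz.

Attach the cutoff $1_{[0,t]}$ to the factor of lowest frequency. Multiplication by it is bounded on $H^b(\R)$, and $m\le\br\sigma^b\lesssim\br M^{1/5}m$ at that frequency. So the cutoff costs at most $\br M^{1/5}$. Now apply Proposition \ref{dy}, with $\delta=1/60$. The terms with $M\ge1$ are $O(N^{-8/15+2\delta}R^3)$, and those with $M<1$ are $O(M^\vartheta N^{-7/5+\delta}R^3)$. Summation gives
$$
\big|\|Iu(t)\|^2-\|Iu(0)\|^2\big|\lesssim N_0^{-1/3}R^3,\qquad0\le t\le1/\lambda .
$$
Take $R=1+2N_0^{|s_1|}\|\phi\|_{H^{s_1,0}}$, so that $\|I\phi\|\le R/2$. The bound $\|Iu\|\le R$ survives $O(T_0\lambda)$ steps if $T_0R^{A_0+1}N_0^{-1/3}$ is small. This holds for large $N_0$ provided
$$
|s_1|<s_*:=\min\{1/30,\ (3A_0+3)^{-1}\}.
$$
Since $\|u\|_{H^{s_1,0}}\le\|Iu\|$, part (ii) follows.

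\bul{Norm inflation.} Fix $s_1<-3/4$ and $0<t\le1$. Choose $s>-3/4$ so close to $-3/4$ that $\kappa=2s+3/2$ satisfies $3\kappa<s-s_1$, and take $h=1$. We first isolate the second iterate, as in \cite{BT}. If $V=0$ and $\|\phi\|_{H^{s,0}}\sim r\ll1$, then \eqref{fix} can be solved with $\lambda=1$. This gives, in $H^{s,0}$,
\begin{equation}\label{expand}
u(t)=e^{-t\cL}\phi+u_2(t)+O(r^3),\qquad u_2(t)=-\frac12\int_0^te^{-(t-t')\cL}\partial_x\big(e^{-t'\cL}\phi\big)^2dt' .
\end{equation}

Let $q$ be large and $N=q^{1/3}$. The function $v(\cdot,q)$ has a zero $\xi_q\sim N$, and $\partial_\xi v\sim N^3$ near it. By the intermediate value theorem there is $\xi_*\in(\xi_q-1,\xi_q)$ with
$$
\omega(\xi_*+1,q)-\omega(\xi_*,q)=\omega(1,0).
$$
Let $d=cN^{-3}$ with $c$ small. Define $\hat\phi=rN^{-s}d^{-1/2}$ at the points $\pm(\xi,q)$ with $\operatorname{dist}(\xi,\{\xi_*,\xi_*+1\})\le d$, and $\hat\phi=0$ elsewhere. Then $\phi\in H^\infty$ is real, $V=0$, and $\|\phi\|_{H^{s,0}}\sim r$.

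Since $|v|\lesssim N^3$ near $\xi_*$, every interaction producing a frequency $(\xi,0)$ with $|\xi-1|\le d$ has $|\Omega|\lesssim c$. There is thus no cancellation, and $|\hat u_2(t,\xi,0)|\gtrsim tr^2N^{-2s}$ for these $\xi$. Let $P$ be the projection to the modes with zero $y$-frequency and $1/2\le|\xi|\le2$. Then $\|Pu_2(t)\|\gtrsim tr^2N^{-\kappa}$. With $r=N^{-2\kappa}$ and $N$ large, \eqref{expand} gives
$$
\|Pu(t)\|\gtrsim tN^{-5\kappa},\qquad\|\phi\|_{H^{s_1,0}}\lesssim N^{s_1-s-2\kappa}.
$$
Hence $\|\phi\|_{H^{s_1,0}}\to0$ and $\|Pu(t)\|/\|\phi\|_{H^{s_1,0}}\to\infty$ as $N\to\infty$.

Finally we superpose distant copies. Fix $N$ and an integer $J$, and put $u_*=\sum_{j=1}^Ju(\cdot,x-j\ell,y)$. As $\ell\to\infty$, the function $u_*$ solves the equation up to an error that tends to zero in $L^1([0,1];L^2)$, while $\|\partial_xu_*\|_{L^\infty}$ stays bounded. Let $u^J$ be the global smooth solution with data $u_*(0)$. The $L^2$ energy estimate gives $\|u^J(t)-u_*(t)\|\to0$. Distant translates are asymptotically orthogonal, so
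$$
\|u^J(0)\|_{H^{s_1,0}}\to\sqrt J\,\|\phi\|_{H^{s_1,0}},\qquad\|Pu^J(t)\|\to\sqrt J\,\|Pu(t)\| .
$$
Given $n$, choose $N$ large, then $J$ with $\sqrt J\,\|\phi\|_{H^{s_1,0}}\sim1/n$, and then $\ell$ large. The resulting solution has data of size $O(1/n)$ and satisfies $\|u^J(t)\|_{H^{s_1,0}}\ge n$. This proves (iii). \qed

\begin{thebibliography}{99}
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, A convolution estimate for two-dimensional hypersurfaces, Rev. Mat. Iberoam. 26 (2010), 707--728.
\bibitem{BT} I. Bejenaru and T. Tao, Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation, J. Funct. Anal. 233 (2006), 228--259.
\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, A non-linear generalisation of the Loomis-Whitney inequality and applications, Math. Res. Lett. 12 (2005), 443--457.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global well-posedness for KdV in Sobolev spaces of negative index, Electron. J. Differential Equations (2001), No. 26.
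\bibitem{GHF} B. Guo, Z. Huo and S. Fang, Low regularity for the fifth order Kadomtsev-Petviashvili-I type equation, J. Differential Equations 263 (2017), 5696--5726.
\bibitem{HIKK} S. Herr, A. Ionescu, C. Kenig and H. Koch, A para-differential renormalization technique for nonlinear dispersive equations, Comm. Partial Differential Equations 35 (2010), 1827--1875.
\bibitem{IK1} A. Ionescu and C. Kenig, Local and global well-posedness of periodic KP-I equations, Ann. of Math. Stud. 163 (2007), 181--211.
\bibitem{IK2} A. Ionescu and C. Kenig, Global well-posedness of the Benjamin-Ono equation in low-regularity spaces, J. Amer. Math. Soc. 20 (2007), 753--798.
\bibitem{IKT} A. Ionescu, C. Kenig and D. Tataru, Global well-posedness of the KP-I initial-value problem in the energy space, Invent. Math. 173 (2008), 265--304.
\bibitem{KSS} S. Kinoshita, A. Sanwal and R. Schippa, Improved well-posedness for quasilinear and sharp local well-posedness for semilinear KP-I equations, arXiv:2408.16348.
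\bibitem{KT} H. Koch and N. Tzvetkov, On finite energy solutions of the KP-I equation, Math. Z. 258 (2008), 55--68.
\bibitem{LX} J. Li and J. Xiao, Well-posedness of the fifth order Kadomtsev-Petviashvili I equation in anisotropic Sobolev spaces with nonnegative indices, arXiv:0801.2129.
\bibitem{LYZ} Y. Li, W. Yan and Y. Zhang, Global well-posedness of the Cauchy problem for a fifth-order KP-I equation in anisotropic Sobolev spaces, arXiv:1712.09334.
\bibitem{Ro} T. Robert, On the Cauchy problem for the periodic fifth-order KP-I equation, arXiv:1712.01134.
\bibitem{ST1} J.-C. Saut and N. Tzvetkov, The Cauchy problem for the fifth order KP equations, J. Math. Pures Appl. 79 (2000), 307--338.
\bibitem{ST2} J.-C. Saut and N. Tzvetkov, On periodic KP-I type equations, Comm. Math. Phys. 221 (2001), 451--476.
\end{thebibliography}
\end{document}
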